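# A short proof that the asymptotic couple of logarithmic transseries is distal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehret and Kaplan proved that the theory $T_{\log}$ of the asymptotic couple of the field of logarithmic transseries is distal. We derive this from quantifier elimination by one induction on terms. Near the index being tested, every term evaluated along an indiscernible sequence is the sum of a constant and a term in members of the sequence alone. Terms are therefore monotone there, and distality follows.

## 1. Introduction

Distality was introduced by Simon [S]. We use the same definition as [GK]. Work in a monster model of a complete theory $T$, and read "indiscernible" as "indiscernible over $\emptyset$". Then $T$ is *distal* if the following holds for every parameter set $B$ and every indiscernible sequence $(a_i)_{i\in I}$ of finite tuples, where $I=I_1+(c)+I_2$ with $I_1,I_2$ infinite:

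> if $(a_i)_{i\neq c}$ is $B$-indiscernible, then so is $(a_i)_{i\in I}$.

**Theorem** (Gehret–Kaplan [GK, Theorem 1.1]). *$T_{\log}$ is distal.*

**Previous work.** Gehret proved that $T_{\log}$ has quantifier elimination [G1] and is NIP [G2]. The only proof of distality I know of is that of [GK], which is also the source cited in the recent paper [GKP]. It first generalizes a criterion of Hieronymi and Nell [HN] to expansions by several functions. It then verifies the criterion using three further developments:

- finiteness results for finite-rank group extensions;
- a classification of linear terms with values in the set $\Psi$, based on the linear independence of $\Psi$;
- an analysis of "spread out" sequences, to handle the predecessor function.

**What is new.** We prove the full theorem without the criterion and without any of these three developments. They are replaced by a normal form for terms along an indiscernible sequence (Proposition 5). The only result about $T_{\log}$ that we quote is quantifier elimination, which [GK] also quotes. We use no theorem about distal or NIP theories.

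Sections 2 and 3 contain two known elementary lemmas, with proofs. The main argument is Section 4.

## 2. The structure

Order $\mathbb R^{\mathbb N}$ lexicographically, and let $\Gamma_{\log}$ be its subgroup of finitely supported sequences. If the first nonzero coordinate of $x=(x_0,x_1,\dots)\in\mathbb R^{\mathbb N}$ is $x_n$, put
$$\psi(x)=(\underbrace{1,\dots,1}_{n+1},0,0,\dots).$$
Let $\Psi\subseteq\Gamma_{\log}$ be the set of these values. Put $\psi(0)=\infty$, where $\infty$ is a new largest element. With $\mathbf 1=(1,1,1,\dots)\notin\Gamma_{\log}$, define
$$s(x)=\psi(x-\mathbf 1)\qquad(x\in\Gamma_{\log}).$$
This is the usual successor function; see [GK, Example 3.4]. It maps $\Psi$ bijectively onto $\Psi\setminus\{\min\Psi\}$. Let $p$ be the inverse of this bijection, extended by the value $\infty$ everywhere else. Let $\delta_n$ be division by $n$.

The theory $T_{\log}$ is the complete theory of $\Gamma_{\log}\cup\{\infty\}$ in the language
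$$\{0,\ \infty,\ +,\ -,\ <,\ \psi,\ s,\ p,\ \delta_1,\delta_2,\dots\},$$
where each function takes the value $\infty$ whenever one of its arguments is $\infty$.

**Fact** ([G1, Theorem 5.2]). *$T_{\log}$ has quantifier elimination.*

Let $\Gamma_\infty=\Gamma\cup\{\infty\}$ be a monster model of $T_{\log}$, and put
$$C_\psi=\{x\in\Gamma:x<0\},\qquad C_s=\{x\in\Gamma:x<s(x)\}.$$
The words "increasing", "decreasing" and "monotone" are meant in the weak sense unless we say "strictly".

**Lemma 1.** *Let $f\in\{\psi,s\}$.*

- **(M)** *$C_f$ is downward closed, and $f$ is increasing on $C_f$ and decreasing on $\Gamma\setminus C_f$.*
- **(V)** *If $x,y\in\Gamma$ and $f(x)<f(y)$, then $f(x)=\psi(x-y)$.*
- **(P)** *If $x\in\Gamma_\infty$ and $x\neq p(s(x))$, then $p(x)=\infty$.*

*Proof.* These statements are first-order, so we check them in $\Gamma_{\log}$. There $f(x)=\psi(x-e)$, with $e=0$ for $f=\psi$ and $e=\mathbf 1$ for $f=s$. Moreover $C_f=\{x\in\Gamma_{\log}:x<e\}$. For $f=s$ this holds because $s(x)$ agrees with $\mathbf 1$ up to and including the first coordinate where $x$ differs from $\mathbf 1$.

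Now (M) holds because $\psi(z)$ is a decreasing function of $|z|$. In (V), the first nonzero coordinate of $x-e$ comes before every nonzero coordinate of $y-e$, so it is also the first nonzero coordinate of $x-y$. Finally, (P) holds because $p\circ s$ is the identity on $\Psi$ and $p=\infty$ outside $\Psi$. ∎

Viewing $s$ as a translate of $\psi$ is an idea of Gehret. For $f=s$, (V) and (M) appear as [G1, Lemma 3.4 and Corollary 3.6].

## 3. Reduction to sequences indexed by $\mathbb Q$

The following reduction is standard; compare [GK, Lemma 2.4] and [ACGZ, Corollary 1.11].

**Lemma 2.** *If a complete theory is not distal, then there are an indiscernible sequence $(a_i)_{i\in\mathbb Q}$ of finite tuples, a finite tuple $b$ and a formula $\varphi(x,y)$ such that $(a_i)_{i\ne0}$ is $b$-indiscernible and $\varphi(a_i,b)$ holds exactly when $i=0$.*

*Proof.* Let $(d_k)_{k\in I_1+(c)+I_2}$ and $B$ violate the definition. For a finite set $K$ of indices, write $d_K$ for the corresponding tuple, listed in increasing order of index. Negating a formula if necessary, we find a formula $\theta$, a finite tuple $b_0$ from $B$ and a finite $K\ni c$ such that $\theta(d_K,b_0)$ holds, while $\theta(d_L,b_0)$ fails whenever $|L|=|K|$ and $c\notin L$.

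Choose infinite convex sets $J_1\subseteq I_1$ and $J_2\subseteq I_2$ disjoint from $K$. They divide $K$ into three parts,
$$K_-<J_1<K_0<J_2<K_+,\qquad c\in K_0 .$$
Put $b=(d_{K_-},d_{K_+},b_0)$ and $\varphi(x,b)=\theta(d_{K_-},x,d_{K_+},b_0)$.

Given $n$, choose subsets $K_{-n}<\dots<K_{-1}$ of $J_1$ and $K_1<\dots<K_n$ of $J_2$, each of size $|K_0|$. The finite sequence $(d_{K_i})_{-n\le i\le n}$ is indiscernible, and it is $b$-indiscernible once the index $0$ is omitted. Also $\varphi(d_{K_i},b)$ holds exactly when $i=0$. Compactness gives the required sequence. ∎

## 4. The proof

Fix an indiscernible sequence $(a_i)_{i\in\mathbb Q}$ of finite tuples from $\Gamma_\infty$, and a finite tuple $b$ such that $(a_i)_{i\neq0}$ is $b$-indiscernible. For a term $t(x,y)$ write $t_i=t(a_i,b)$. Then $(t_i)_{i\neq0}$ is indiscernible. Note that an indiscernible sequence in a linear order is constant or strictly monotone.

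*Near $0$* means: for all $i$ in some interval $(-\varepsilon,\varepsilon)$ of $\mathbb Q$, **including $i=0$**.

Call a sequence $(\gamma_i)_{i\in\mathbb Q}$ in $\Gamma_\infty$ *internal* if $\gamma_i=u(a_i)$ near $0$, for some term $u(x)$ whose parameters come from finitely many tuples $a_j$ with $j\ne0$. An internal sequence is indiscernible near $0$, since a small enough interval avoids those indices $j$.

Say that a term $t$ *splits* if there are an internal sequence $(\gamma_i)$ and an element $\beta\in\Gamma_\infty$ such that
$$t_i=\gamma_i+\beta\quad\text{near }0 .$$
In that case, near $0$ the sequence $(t_i)$ is either constantly $\infty$ or a monotone sequence in $\Gamma$. If $t$ and $t'$ split, then so do $t+t'$, $-t$ and $\delta_n(t)$: apply the operation separately to the internal parts and to the constants. This remains valid when the value $\infty$ occurs.

**Lemma 3.** *If $t$ and $t'$ split, then the truth values of $t_i=t'_i$ and $t_i<t'_i$ do not depend on $i\in\mathbb Q$.*

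*Proof.* They are the same for all $i\neq0$, so it suffices to work near $0$. If either sequence is constantly $\infty$ there, the claim is clear. Otherwise, since $t-t'$ splits, $t_0-t_0'$ lies between $t_{-i}-t'_{-i}$ and $t_i-t_i'$ for small $i>0$. These two elements are both negative, both zero or both positive. Hence the same is true of $t_0-t'_0$. ∎

**Lemma 4.** *If $t$ splits and $f\in\{\psi,s\}$, then $(f(t_i))$ is constant near $0$ or internal.*

*Proof.* This is clear if $t_i=\infty$ near $0$. Otherwise take an interval $J=(-\varepsilon,\varepsilon)$ on which
$$t_i=u(a_i)+\beta$$
is a monotone sequence in $\Gamma$, with $u$ as in the definition of "internal".

By indiscernibility, the $t_i$ with $i\neq0$ lie all in $C_f$ or all in $\Gamma\setminus C_f$. Both sets are convex, so $t_0$ lies in the same one. By (M), the sequence $(f(t_i))_{i\in J}$ is monotone. On $J\setminus\{0\}$ it is indiscernible, hence constant or strictly monotone. Since $J$ is densely ordered, it is therefore constant or strictly monotone on all of $J$.

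In the second case, pick $j\in J$ with $f(t_0)<f(t_j)$. Then $j\neq0$, and $f(t_i)<f(t_j)$ whenever $|i|<|j|$. For these $i$, (V) gives
$$f(t_i)=\psi(t_i-t_j)=\psi\big(u(a_i)-u(a_j)\big).$$
The constant $\beta$ has cancelled, so $(f(t_i))$ is internal. ∎

**Proposition 5.** *Every term splits.*

*Proof.* We use induction on terms. Variables from $x$ give internal sequences. Variables from $y$ and the symbols $0,\infty$ give constant sequences. We have already dealt with $+$, $-$ and $\delta_n$, and Lemma 4 deals with $\psi$ and $s$.

It remains to show that if $t$ splits, then so does $p(t)$. Let $w$ be the term $p(s(t))$. By Lemma 4, $(s(t_i))$ is constant near $0$ or internal. Applying $p$ preserves each of these properties, so both $w$ and $p(w)$ split. Lemma 3, applied to $t$ and $w$, leaves two cases:

- $t_i=w_i$ for all $i$. Then $p(t_i)=p(w_i)$ for all $i$.
- $t_i\neq w_i$ for all $i$. Then $p(t_i)=\infty$ for all $i$, by (P).

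In both cases $p(t)$ splits. ∎

*Proof of the Theorem.* By Proposition 5 and Lemma 3, for each atomic formula $\varphi(x,y)$ the truth value of $\varphi(a_i,b)$ does not depend on $i\in\mathbb Q$. By quantifier elimination, the same holds for every formula. So the configuration in Lemma 2 cannot occur, and $T_{\log}$ is distal. ∎

## 5. Comparison with the earlier proof

Two devices used above come from earlier work. The convexity and valuation calculations in Lemma 4 are versions of those in [GK, Lemmas 4.1, 4.2 and 5.2]. Treating finitely many members of the sequence as parameters, and shrinking the index set around the tested index, occurs in the proof of the Hieronymi–Nell criterion [GK, 2.6].

The saving comes from the induction hypothesis. The criterion in [GK] uses a finiteness assumption to obtain *some* expression for $f(t_i)$ away from the tested index. One must then classify the possible expressions and show that each persists at that index. Lemma 4 instead produces an explicit expression that already holds there. It also shows that $(s(t_i))$ is constant near $0$ or internal, which is stronger than splitting. This is why $p$ needs no separate analysis.

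| Component of [GK] | Here |
|---|---|
| Distal Criterion 2.6 and distality of the o-minimal reduct | Lemma 3 and induction on terms |
| Case analysis in Lemmas 4.1–4.3 and §7 | Lemma 4, for $\psi$ and $s$ together |
| Linear independence of $\Psi$ and Lemma 4.4 | Not needed |
| Spread out sequences (§5) | The two cases in Proposition 5 |
| Finite-rank extensions (§6) | Not needed |
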